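\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jxi}{\langle\xi\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Sharp Gevrey well-posedness for $p$-evolution equations]{Sharp Gevrey well-posedness for $p$-evolution equations in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider linear evolution equations of order $p\ge2$ on $\R^n$ with complex lower order terms depending on time and space. We prove Gevrey well-posedness under an optimal pointwise decay condition on the imaginary parts of the coefficients. Under a stronger condition on the first derivatives, we determine the norm of the propagator up to a constant factor. This gives a necessary and sufficient condition for well-posedness in Gevrey classes, in $H^\infty$ and in $L^2$.
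\end{abstract}

\maketitle

\section{Introduction and main results}

The Schr\"odinger equation and the linearized KdV, Kawahara and Zakharov--Kuznetsov equations are examples of \emph{$p$-evolution equations with real characteristics}. We deal with operators of this class of the form
\begin{equation}\label{P}
P=D_t+a_p(t,D_x)+\sum_{|\alpha|\le p-1}a_\alpha(t,x)D_x^\alpha,\qquad (t,x)\in[0,T]\times\R^n,
\end{equation}
where $D=-i\partial$, $p\ge2$, $n\ge1$, and with the Cauchy problem
\begin{equation}\label{CP}
Pu=f,\qquad u(0)=g.
\end{equation}
Let $\mathcal B^\infty$ be the space of smooth functions bounded together with all their derivatives. Given $\theta_0>1$, our structural assumptions are the following.
\begin{itemize}
\item[(A)] $a_p(t,\xi)$ is a homogeneous polynomial of degree $p$ in $\xi$ with real coefficients continuous in $t$, and $v(t,\xi):=\nabla_\xi a_p(t,\xi)\ne0$ for $\xi\neq0$.
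\item[(G$_{\theta_0}$)] For $|\alpha|\le p-1$ we have $a_\alpha\in C([0,T];\mathcal B^\infty)$ and $|\partial_x^\beta a_\alpha|\le A^{|\beta|+1}\beta!^{\theta_0}$ for all $\beta$.
\end{itemize}
For $n=1$, (A) says that the leading coefficient is real and never vanishes. The main obstruction to an $L^2$ energy estimate is the symbol
$$
b(t,x,\xi)=\sum_{1\le|\alpha|\le p-1}\Im a_\alpha(t,x)\,\xi^\alpha .
$$

For $m,\rho\in\R$ and $\theta>1$, let $H^m_{\rho;\theta}$ be the Hilbert space with norm $\|\langle D\rangle^me^{\rho\langle D\rangle^{1/\theta}}u\|_{L^2}$, and let $\cH^\infty_\theta=\bigcup_{\rho>0}H^0_{\rho;\theta}$. We call \eqref{CP} \emph{well-posed from $Y$ to $Y'$} if for all $g\in Y$ and $f\in C([0,T];Y)$ it has a unique solution $u\in C([0,T];Y')$, and
\begin{equation}\label{WP}
\|u(t)\|_{Y'}\le C\Big(\|g\|_Y+\int_0^t\|f(\tau)\|_Y\,d\tau\Big),\qquad t\in[0,T].
\end{equation}
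Well-posedness in $\cH_\theta^\infty$ means that for all $m\in\R$ and $\rho>0$ this holds from $H^m_{\rho;\theta}$ to $H^m_{\tilde\rho;\theta}$ with some $\tilde\rho>0$. Well-posedness in $H^\infty$ means that for every $m$ it holds from some $H^{m'}$ to $H^m$. Well-posedness in $L^2$ is the case $Y=Y'=L^2$.

For $p=2$, necessary conditions in terms of integrals of $b$ along straight lines were found by Mizohata \cite{Miz} in $L^2$, by Ichinose \cite{Ich} in $H^\infty$ and by Dreher \cite{Dre} in Gevrey classes. Converses are known under additional hypotheses. Gevrey well-posedness under pointwise decay is due to Kajitani and Baba \cite{KB}. For $p\ge3$, the Sobolev theory includes \cite{ABZ1,ABZ2,Chi}. For $n=1$, $p\le6$ and coefficients independent of $t$, well-posedness in $L^2$ has been characterized without any decay assumption, see \cite{Tar,Kim}.

For $p\ge3$ the Gevrey results known to us are all one-dimensional. The case $p=3$ is treated in \cite{AAC3}, and in \cite{AA} when the leading coefficient vanishes at $t=0$. The closest work to ours is by Arias Junior, Ascanelli, Cappiello and Machado \cite[Theorem 1]{AACM}. They take $n=1$, $\sigma\in(\frac{p-2}{p-1},1)$, assume
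\begin{equation}\label{old}
|\partial_x^\beta a_j(t,x)|\le C^{\beta+1}\beta!^{\theta_0}\jx^{-\frac{j\sigma}{p-1}-\beta},\qquad 1\le j\le p-1,\quad\beta\ge0,
\end{equation}
and prove well-posedness in $\cH^\infty_\theta$ for $\theta_0\le\theta<\frac1{(p-1)(1-\sigma)}$, the Gevrey regularity of $a_0$ being understood. By \cite{AACn}, well-posedness can fail when $\theta$ is strictly above this threshold. At the threshold, local in time well-posedness for model operators with $p=2,3$ is recorded in the introduction of \cite{AACn}.

Our first theorem holds in every dimension and gives the optimal pointwise condition on the imaginary parts.

\begin{theorem}\label{T1}
Let $\theta>1$ and assume \textup{(A)} and \textup{(G$_\theta$)}. Suppose that, for $1\le|\alpha|\le p-1$,
\begin{equation}\label{H1}
\Im a_\alpha=o\big(|x|^{-\frac{|\alpha|-1/\theta}{p-1}}\big),\qquad \nabla_x\Re a_\alpha=O\big(|x|^{-\frac{|\alpha|-1}{p-1}}\big)
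\end{equation}
as $|x|\to\infty$, uniformly in $t$. Then \eqref{CP} is well-posed in $\cH^\infty_\theta$.
\end{theorem}

Whatever $n,p,a_p,\alpha$ and $\theta$ are, the theorem becomes false if $o$ is replaced by $O$, see Remark \ref{Rsharp}. For larger $\theta$ one must therefore take into account the sign and the oscillations of $b$. Define the \emph{rays} $X(\tau;t,x,\xi)=x+\int_t^\tau v(\tau',\xi)\,d\tau'$, and put
$$
B_{s,t}(\xi)=\sup_{x\in\R^n}\int_s^tb\big(\tau,X(\tau;s,x,\xi),\xi\big)\,d\tau,\qquad B(\xi)=\sup_{0\le s\le t\le T}B_{s,t}(\xi)\ge0 .
$$

\begin{theorem}\label{T2}
Let $\theta_0>1$ and $0<q<1/\theta_0$. Assume \textup{(A)}, \textup{(G$_{\theta_0}$)} and, for $1\le|\alpha|\le p-1$,
\begin{equation}\label{H2}
|\Im a_\alpha|+\jx|\nabla_x\Im a_\alpha|\le C\jx^{-\frac{|\alpha|-q}{p-1}},\qquad|\nabla_x\Re a_\alpha|\le C\jx^{-\frac{|\alpha|}{p-1}}.
\end{equation}
Then $B(\xi)\le C\jxi^q$, and the problem \eqref{CP} is well-posed
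\begin{itemize}
\item[(a)] in $\cH^\infty_\theta$, for any given $\theta\ge\theta_0$, if and only if $B(\xi)=o(|\xi|^{1/\theta})$ as $|\xi|\to\infty$;
\item[(b)] in $H^\infty$ if and only if $B(\xi)=O(\log|\xi|)$ as $|\xi|\to\infty$;
\item[(c)] in $L^2$ if and only if $B$ is bounded.
\end{itemize}
If $\theta>\theta_0$ and the condition in \textup{(a)} holds, then every $\tilde\rho\in(0,\rho)$ is allowed.
\end{theorem}

Theorem \ref{T2} follows from a two-sided bound for the propagator $S(t,s):u(s)\mapsto u(t)$ of $Pu=0$, which we construct on $\cH^\infty_{\theta_0}$. Its operator norms are computed on this dense subspace and may be infinite. Call a closed interval $J\subset[0,T]$ \emph{directed} if there is a smooth field of unit vectors $\omega(\xi)$, positively homogeneous of degree $0$, with $\omega(\xi)\cdot v(t,\xi)>0$ for $t\in J$, $\xi\ne0$. Every sufficiently short interval $[t_0,t_1]$ is directed: take $\omega=v(t_0,\cdot)/|v(t_0,\cdot)|$. The whole of $[0,T]$ is directed if $n=1$ or if $a_p(t,\xi)=c(t)a(\xi)$.

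\begin{theorem}\label{T3}
Under the assumptions of Theorem \ref{T2}, let $J$ be directed, $\theta>\theta_0$, $m,m'\in\R$ and $\rho,\rho'\ge0$. Then, uniformly for $s\le t$ in $J$,
$$
\|S(t,s)\|_{H^m_{\rho;\theta}\to H^{m'}_{\rho';\theta}}\asymp\sup_{\xi\in\R^n}\jxi^{m'-m}\exp\big(B_{s,t}(\xi)-(\rho-\rho')\jxi^{1/\theta}\big).
$$
\end{theorem}

Here $\asymp$ means that each side is bounded by a constant times the other.

\begin{remark}
Put $q=(p-1)(1-\sigma)$. Since $j\sigma\ge j-q$ for $j\le p-1$, condition \eqref{old} implies \eqref{H2}, and it implies \eqref{H1} for every $\theta<1/q$. So each of Theorems \ref{T1} and \ref{T2} contains the main theorem of \cite{AACM}. For the operators of that paper, Theorem \ref{T2} also decides well-posedness for all the remaining indices $\theta\ge1/q$. Theorem \ref{T1} provides the extension to $n>1$ left open in \cite[Remark 3]{AACM}, the refinements anticipated in \cite[Remark 2]{AACM}, and the statement sketched in \cite[Remark 4]{AACM}. It assumes no decay of $\Re a_\alpha$ itself, of the derivatives of $\Im a_\alpha$, or of any derivative of order at least two. We do not treat degenerate principal parts as in \cite{AA}.
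\end{remark}

\begin{remark}
Compensating $b$ by an exponential weight that is monotone along rays is the idea of \cite{KB}, followed in \cite{AAC3,AACM}. We do not quantize the weight. Instead we multiply each piece of a frequency decomposition by a function of $(t,x)$, so that only first derivatives of the weight matter. Solving transport equations separately in incoming and outgoing regions is a device from scattering theory \cite{IK}, and testing on wave packets goes back to \cite{Miz,Ich,Dre}. The exact exponent in Theorem \ref{T3} comes from the way the incoming and outgoing solutions are glued in \eqref{lambda}.
\end{remark}

Section \ref{S2} sets up the frequency decomposition, and Section \ref{S3} constructs the weights. Section \ref{S4} contains the energy estimate on which all three theorems rest. We prove Theorem \ref{T1} in Section \ref{S5} and the other two in Section \ref{S6}, which ends with examples.

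\section{Frequency localization}\label{S2}

We write $r=1/\theta_0$, with $\theta_0=\theta$ in the setting of Theorem \ref{T1}. We also write $N=\jxi$ and $\|\cdot\|=\|\cdot\|_{L^2}$. Three standard facts will be used.
\begin{itemize}
\item[(F1)] If $a\in\mathcal B^\infty$ and $a=O(\jx^{-d})$ with $d\ge0$, then $\partial^\beta a=O(\jx^{-d'})$ for all $\beta$ and $d'<d$. This follows from the inequality $\|\partial^\beta a\|_\infty\le C\|a\|_\infty^{1-|\beta|/j}\|a\|_{C^j}^{|\beta|/j}$ on unit balls.
\item[(F2)] Under (G$_{\theta_0}$) there is $\rho_*>0$ such that multiplication by $a_\alpha(t,\cdot)$ is bounded on $H^m_{\rho;\theta_0}$ for $|\rho|\le\rho_*$ and all $m$; see \cite[Proposition 6.2]{KN} or \cite[Proposition 1]{AACM}. We may take this operator to be norm continuous in $t$, because $t\mapsto a_\alpha(t,\cdot)$ is continuous in the Gevrey norm with constant $2A$.
\item[(F3)] If $\psi$ is supported in the unit ball and $|\partial^\beta\psi|\le L^{|\beta|+1}\beta!^\mu$, then its inverse Fourier transform satisfies $|\check\psi(x)|\le Ce^{-c|x|^{1/\mu}}$, where $C,c>0$ depend only on $L,\mu,n$; see \cite[Section 1.6]{Rod}.
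\end{itemize}

\subsection{Size of the coefficients}
For $0\le\kappa\le1$ set
$$
Z(x,\xi)=1+\frac{N^{p-1}}{\jx},\qquad w_\kappa(x,\xi)=N^\kappa Z^{1-\frac\kappa{p-1}}.
$$
For $\kappa\le j\le p-1$ we have
\begin{equation}\label{w}
\jx^{-\frac{j-\kappa}{p-1}}N^j\le w_\kappa,\qquad Z\le2w_\kappa,\qquad w_\kappa(x,\xi)\le(1+|x-y|)\,w_\kappa(y,\xi).
\end{equation}
Put $(\kappa,\nu)=(r,1)$ in the setting of Theorem \ref{T1}, and $(\kappa,\nu)=(q,0)$ in that of Theorem \ref{T2}. In both cases
\begin{equation}\label{coef}
\sum_{1\le|\alpha|\le p-1}|\Im a_\alpha|N^{|\alpha|}\le Cw_\kappa,\qquad\sum_{|\alpha|\le p-1}|\nabla_xa_\alpha|N^{|\alpha|}\le Cw_\nu .
\end{equation}
In the first case the bound on $\nabla_x\Im a_\alpha$ comes from (F1), since $r<1$.

\subsection{A partition of unity}
For a parameter $\ell\ge1$ let $h(\xi)=\ell\langle\xi/\ell\rangle^{1-r}$. Then
\begin{equation}\label{h}
|\nabla h|\le1,\qquad\ell^rN^{1-r}\le h\le\ell N^{1-r},\qquad \lim_{|\xi|\to\infty}\frac{h}{\ell^rN^{1-r}}=1.
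\end{equation}
\emph{All constants in this subsection are independent of $\ell$.} The construction is the usual one for slowly varying metrics \cite[Section 1.4]{Hor}.

Choose a maximal family of disjoint balls $\{|\xi-\xi_k|<h_k/40\}$, $k\in\mathbb N$, where $h_k=h(\xi_k)$. By maximality and $|\nabla h|\le1$, the concentric balls of radii $h_k/16$ cover $\R^n$. With $N_k=\langle\xi_k\rangle$ we have $\sum_kN_k^{-n-1}<\infty$, because the centers are uniformly separated. Write $l\sim k$ if
$$|\xi_k-\xi_l|\le\tfrac12\max(h_k,h_l).$$
In that case $\frac12\le h_l/h_k\le2$. By disjointness, the number of $l\sim k$ is bounded in terms of $n$.

Fix $r<r_1<r_2<1$ and $1<\mu<1/r_2$. Let $0\le\phi\le1$ be a Gevrey function of order $\mu$, equal to $1$ for $|\xi|\le1/16$ and supported in $|\xi|\le1/8$. Set
$$
\phi_k(\xi)=\phi\Big(\frac{\xi-\xi_k}{h_k}\Big),\qquad\tilde\phi_k(\xi)=\phi\Big(\frac{\xi-\xi_k}{2h_k}\Big),\qquad\varphi_k=\phi_k\prod_{l<k}(1-\phi_l).
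$$
Then $\sum\varphi_k=1$, $\sum\varphi_k^2\asymp1$, $\tilde\phi_k\varphi_k=\varphi_k$, and $\phi_k\phi_l=0$ unless $l\sim k$. In particular only boundedly many factors matter in $\varphi_k$. Rescaling and using (F3) we get
\begin{equation}\label{ker}
(1+h_k|x|)^2|\check\psi(x)|\le CK_k(x),\qquad K_k(x):=h_k^n\exp\big(-(h_k|x|)^{r_2}\big),
\end{equation}
when $\psi$ is $\varphi_k$, or $\phi_k\varphi_l$, or $h_k^{-|\beta|}(\xi-\xi_k)^\beta\tilde\phi_k$ with $|\beta|\le p$.

Let $u_k=\varphi_k(D)u$ and $u_k^*=K_k*|u_k|$. Expanding $\xi^\beta$ around $\xi_k$ and using $u_k=\tilde\phi_k(D)u_k$, we obtain for $|\beta|\le p$ the pointwise bounds
\begin{equation}\label{bern}
|D^\beta u_k|\le C(N_k+h_k)^{|\beta|}u_k^*,\qquad|D^\beta u_k-\xi_k^\beta u_k|\le Ch_k(N_k+h_k)^{|\beta|-1}u_k^*.
\end{equation}
Finally, since $r_1<r_2$, Young's inequality gives, for any constant $L$,
\begin{equation}\label{young}
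0<W(x)\le Le^{L(h_k|x-y|)^{r_1}}W(y)\ \ \forall x,y\quad\Longrightarrow\quad\|W(K_k*f)\|\le C_L\|Wf\|.
\end{equation}

\subsection{Admissible weights}
Define the constants, both independent of $\ell$,
$$
c_1=\tfrac12\rho_*\big((3/4)^r-(1/2)^r\big),\qquad\varepsilon_0=\min(1,rc_1/4).
$$
Let $I\subset[0,T]$ be a closed interval. Let $\Lambda(t,x,\xi)$ be a real function on $I\times\R^{2n}$, of class $C^1$ in $(t,x)$, such that $\Lambda,\partial_t\Lambda,\nabla_x\Lambda$ are bounded when $\xi$ stays bounded. We call $\Lambda$ \emph{admissible} if, for large $|\xi|$, it is locally Lipschitz in $\xi$ and
\begin{equation}\label{adm}
|\nabla_\xi\Lambda|\le\frac{\varepsilon_0}{h(\xi)},\qquad|\nabla_x\Lambda|\le\frac{CN^\kappa}{N^\kappa+|x|}.
\end{equation}
``Large $|\xi|$'' always refers to a threshold independent of $(t,x)$. We put $\Lambda_k=\Lambda(\cdot,\cdot,\xi_k)$ and
$$
\|u\|^2_{[\Lambda(t)]}=\sum_k\|e^{\Lambda_k(t,\cdot)}u_k\|^2 .
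$$

\begin{lemma}\label{Ladm}
An admissible $\Lambda$ has the following properties.
\begin{itemize}
\item[(i)] $|\Lambda(t,x,\xi)-\Lambda(t,x,\xi')|\le C+\frac12c_1|\xi-\xi'|^r$.
\item[(ii)] $|\Lambda(t,x,\xi)-\Lambda_k(t,x)|\le C$ if $\xi\in\supp\phi_k$, or if $\xi=\xi_l$ with $l\sim k$.
\item[(iii)] $|\Lambda_k(t,x)-\Lambda_k(t,y)|\le C+(h_k|x-y|)^{r_1}$.
\item[(iv)] If $l\not\sim k$, then $\|e^{\Lambda_k}\varphi_k(D)(a_\alpha D^\alpha u_l)\|\le C(N_kN_l)^{-n-1}\|e^{\Lambda_l}u_l\|$.
\end{itemize}
For large $|\xi_k|$ one can take $C=1$ in \textup{(ii)} and \textup{(iii)}.
\end{lemma}

\begin{proof}
Outside a fixed ball we have $|\nabla_\xi\Lambda|\le\varepsilon_0|\xi|^{r-1}$, and on that ball $\Lambda$ is bounded. The integral of $|\xi|^{r-1}$ over a segment of length $d$ is at most $2d^r/r$. This gives (i). In (ii), the values of $h$ on the segment from $\xi_k$ to $\xi$ are at least the length of the segment, so \eqref{adm} applies.

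By (i), $|\Lambda|\le CN^r$. Since $\nabla_x\Lambda$ is bounded, the left side of (iii) is at most
$$
C\min(|x-y|,N_k^r)\le C|x-y|^{r_1}N_k^{r(1-r_1)}\le CN_k^{r-r_1}(h_k|x-y|)^{r_1}.
$$
This proves (iii) for large $|\xi_k|$. For the other $k$, (ii) and (iii) hold by boundedness.

For (iv) let $d=|\xi_k-\xi_l|>\frac12\max(h_k,h_l)$ and $h_-=\min(h_k,h_l)$. The operator $\varphi_k(D)a_\alpha D^\alpha\tilde\phi_l(D)$ has kernel
$$
T(x,y)=\int\check\varphi_k(x-z)\,a_\alpha(t,z)\,(\xi^\alpha\tilde\phi_l)^\vee(z-y)\,dz .
$$
This is a scalar product $(a_\alpha f_1,f_2)$, where $\hat f_1$ is supported in $|\xi-\xi_l|\le d/2$ and $\hat f_2$ in $|\xi-\xi_l|\ge3d/4$. Multiply $f_1$ and $f_2$ by $e^{-iz\cdot\xi_l}$ and apply (F2). For some fixed $j$ this gives
$$
|T(x,y)|\le C\|e^{\rho_*\langle D-\xi_l\rangle^r}f_1\|\,\|e^{-\rho_*\langle D-\xi_l\rangle^r}f_2\|\le C(N_kN_l)^je^{-2c_1d^r}.
$$
One of $|x-z|$, $|z-y|$ is at least $|x-y|/2$, so \eqref{ker} also gives
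$$|T(x,y)|\le C(N_kN_l)^j\exp\big(-(h_-|x-y|/2)^{r_2}\big).$$
By (i), and by (iii) for the index with the smaller $h$,
$$
\Lambda_k(t,x)-\Lambda_l(t,y)\le C+\tfrac12c_1d^r+(h_-|x-y|)^{r_1}.
$$
Take the geometric mean of the two bounds for $T$ and apply Young's inequality. The kernel $e^{\Lambda_k(t,x)}T(x,y)e^{-\Lambda_l(t,y)}$ then defines an operator of norm at most $C(N_kN_l)^je^{-c_1d^r/2}$. Since $d\ge\frac12\max(N_k,N_l)^{1-r}$, (iv) follows.
\end{proof}

If $\Phi=\Phi(\xi)$ is admissible and measurable, (ii) and Plancherel's theorem give
\begin{equation}\label{equiv}
\|u\|_{[\Phi]}\asymp\|e^{\Phi(D)}u\|.
\end{equation}

\section{Construction of the weights}\label{S3}

Let $\cL=\partial_t+v(t,\xi)\cdot\nabla_x$ be the derivative along rays. In this section $J$ is directed, $I=[t_0,t_1]\subset J$, $|\xi|\ge1$, and $\kappa$ is any number in $(0,1)$. Constants do not depend on $I$. By compactness and homogeneity there is $c_0\in(0,1]$ such that
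$$
\omega\cdot v\ge c_0|v|,\qquad|v|\asymp N^{p-1}\qquad\text{on }J.
$$
Thus $\omega\cdot X$ increases along a ray $X$ with speed $\asymp N^{p-1}$. Use it as integration variable, and note that $|X|\ge|\omega\cdot X|$ and $w_\kappa\le N^\kappa+N^{p-1}\jx^{-1+\kappa/(p-1)}$. For every ray of frequency $\xi$ we get
\begin{equation}\label{ray}
\int_Iw_\kappa(X,\xi)\,d\tau\le CN^\kappa,\qquad\int_I\frac{w_\kappa(X,\xi)}{\langle X\rangle}\,d\tau\le C,\qquad\int_IZ(X,\xi)\,d\tau\le C\log N.
\end{equation}
Let $t_*$ minimize $|\omega\cdot X|$ on $I$, and let $x_*=X(t_*)$. We call $(t_*,x_*)$ the \emph{base point} of the ray on $I$. By monotonicity,
\begin{equation}\label{base}
\omega\cdot x_*\le0\ \text{ if }t_*>t_0,\qquad\omega\cdot x_*\ge0\ \text{ if }t_*<t_1.
\end{equation}

Let $\tilde b(t,x,\xi)$ be real and continuous together with its first derivatives in $(x,\xi)$, with
\begin{equation}\label{class}
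|\tilde b|+\jx|\nabla_x\tilde b|+N|\nabla_\xi\tilde b|\le Cw_\kappa .
\end{equation}
The functions $w_\kappa$ and $N^{-\varepsilon}Z$, $\varepsilon\ge0$, are examples. With $X=X(\tau;t,x,\xi)$ define
$$
F^-(t,x,\xi)=\int_{t_0}^t\tilde b(\tau,X,\xi)\,d\tau,\qquad F^+(t,x,\xi)=\int_t^{t_1}\tilde b(\tau,X,\xi)\,d\tau,\qquad F=F^-+F^+.
$$
Then $\cL F^-=\tilde b$, $\cL F=0$ and $|F^\pm|\le CN^\kappa$. Choose a smooth nondecreasing $\chi_0$, equal to $0$ on $(-\infty,-c_0/2]$ and to $1$ on $[0,\infty)$. Set
$$
R=(N^{2\kappa}+|x|^2)^{1/2},\qquad z=\frac{\omega(\xi)\cdot x}{R},\qquad\chi=\chi_0(z).
$$
Given a locally Lipschitz real function $M(\xi)$ with
\begin{equation}\label{M}
|M|+N|\nabla M|\le CN^\kappa,
\end{equation}
we define
\begin{equation}\label{lambda}
\lambda=(1-\chi)F^-+\chi\,(M-F^+)=F^-+\chi\,(M-F).
\end{equation}
For $|\xi|<1$ we set $\lambda=M=0$.

\begin{lemma}\label{Lw}
For $|\xi|\ge1$ the following statements hold.
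\begin{itemize}
\item[(i)] $|\lambda|+R|\nabla_x\lambda|+N|\nabla_\xi\lambda|\le CN^\kappa$.
\item[(ii)] If $M\ge F$, then $\cL\lambda\ge\tilde b$, $\lambda(t_0)\ge0$ and $\lambda(t_1)\le M$. If $M\le F$, the three reverse inequalities hold.
\item[(iii)] The function $M(\xi)=\sup_xF(t,x,\xi)$ is independent of $t$ and satisfies \eqref{M}.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Fpm}
R|\nabla_xF^\pm|+N|\nabla_\xi F^\pm|\le CN^\kappa\qquad\text{where }\pm z\ge-c_0/2 .
\end{equation}
Let $\pm(\tau-t)\ge0$ and $V=\pm(X-x)$. Then $\omega\cdot V\ge c_0|V|$ and $|V|\asymp|\tau-t|N^{p-1}$. In the region considered,
$$
c_0|V|\le|X|\mp\omega\cdot x\le|X|+\tfrac{c_0}2R\le|X|+\tfrac{c_0}2\big(N^\kappa+|X|+|V|\big).
$$
Hence $|V|+R\le C(N^\kappa+\langle X\rangle)$. Moreover $N|\nabla_\xi X|\le C|\tau-t|N^{p-1}\le C|V|$. By \eqref{class} and \eqref{ray}, the left side of \eqref{Fpm} is therefore at most
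$$
C\int_I\Big(1+\frac{N^\kappa}{\langle X\rangle}\Big)w_\kappa(X,\xi)\,d\tau\le CN^\kappa.
$$
Since $R|\nabla_x\chi|+N|\nabla_\xi\chi|\le C$, (i) follows from \eqref{Fpm} and the first expression in \eqref{lambda}.

Where $\chi_0'(z)\neq0$ we have $|z|\le c_0/2$, and so
$$
\cL z=\frac1R\Big(\omega\cdot v-z\,\frac{x\cdot v}R\Big)\ge\frac{|v|}R(c_0-|z|)\ge0.
$$
Thus $\cL\chi\ge0$. Now (ii) follows from the identities
$$
\cL\lambda=\tilde b+(\cL\chi)(M-F),\qquad\lambda(t_0)=\chi(M-F),\qquad\lambda(t_1)=M-(1-\chi)(M-F).
$$

In (iii), $M$ is independent of $t$ because $\cL F=0$. Take a ray of frequency $\xi$ with base point $(t_*,x_*)$. If $|\xi'-\xi|\le c|\xi|$ with $c$ small, then $|\omega(\xi')-\omega(\xi)|\le c_0/2$. By \eqref{base}, each of the functions $F^\pm(t_*,x_*,\cdot)$ either vanishes identically or satisfies \eqref{Fpm} at all such $\xi'$. Therefore
$$
F(t_*,x_*,\xi)\le F(t_*,x_*,\xi')+CN^{\kappa-1}|\xi-\xi'|\le M(\xi')+CN^{\kappa-1}|\xi-\xi'|.
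$$
Take the supremum over the rays, and then exchange $\xi$ and $\xi'$.
\end{proof}

\section{The localized energy estimate}\label{S4}

Let $(\kappa,\nu)$ again be as in \eqref{coef}, and put
$$
\eta(x,\xi)=N^{-r}w_\kappa+\frac{N^{p-1-r+\kappa}}{N^\kappa+|x|}.
$$
This function also satisfies $\eta(x,\xi)\le(1+|x-y|)\eta(y,\xi)$.

\begin{proposition}\label{PE}
There is $C_0>0$, independent of $\ell$ and $\Lambda$, such that the following holds with
$$
\cR=C_0\,\frac{w_\nu}h+\eta\log N .
$$
Let $\Lambda$ be admissible on $I$, and let $u\in C^1(I;H^m_{\rho;\theta_0})$ with $m\in\R$, $0\le\rho\le\rho_*$. Assume that $\Lambda\le\rho'N^r$ for large $|\xi|$, for some $\rho'<\rho$. If $\cL\Lambda+b\le-\cR$ for large $|\xi|$, then for $s\le t$ in $I$
\begin{equation}\label{energy}
\|u(t)\|_{[\Lambda(t)]}\le C\Big(\|u(s)\|_{[\Lambda(s)]}+\Big|\int_s^t\|Pu(\tau)\|_{[\Lambda(\tau)]}\,d\tau\Big|\Big).
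\end{equation}
If $\cL\Lambda+b\ge\cR$ for large $|\xi|$, then \eqref{energy} holds for $t\le s$. The constant $C$ depends on $\Lambda$ only through the bounds and thresholds in the hypotheses.
\end{proposition}

\begin{proof}
Let $f=Pu$, $U_k=e^{\Lambda_k}u_k$ and $E=\sum_k\|U_k\|^2$. For a symbol $a$ write $Q_k[a]=\int a(t,x,\xi_k)|U_k|^2dx$. Applying $\varphi_k(D)$ to the equation we find
\begin{equation}\label{id}
\frac d{dt}\|U_k\|^2=2Q_k[\partial_t\Lambda]+\mathrm I_k+\mathrm{II}_k+\sum_l\mathrm{III}_{kl}-2\Im(e^{\Lambda_k}f_k,U_k),
\end{equation}
where
\begin{gather*}
\mathrm I_k=2\Im\int e^{2\Lambda_k}\bar u_k\,a_p(t,D)u_k\,dx,\qquad\mathrm{II}_k=2\sum_{|\alpha|<p}\Im\int e^{2\Lambda_k}\bar u_k\,a_\alpha D^\alpha u_k\,dx,\\
\mathrm{III}_{kl}=2\sum_{|\alpha|<p}\Im\int e^{2\Lambda_k}\bar u_k\,[\varphi_k(D),a_\alpha]D^\alpha u_l\,dx .
\end{gather*}
Call $k$ \emph{high} if $h_k\le N_k$ and, for all $l\sim k$, we have $\frac12\le N_l/N_k\le2$ and Lemma \ref{Ladm}(ii),(iii) hold for the index $l$ with $C=1$. All but finitely many $k$ are high. In Steps 1--3, $k$ is high, and $C'$ denotes constants independent of $\ell$ and $\Lambda$.

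\smallskip
\emph{Step 1: the principal part.} Apply the identity $(D_jf_1)\bar f_2-f_1\overline{D_jf_2}=D_j(f_1\bar f_2)$ to the factors of $D^\alpha$ one at a time. For $|\alpha|\ge1$ this gives
$$
2\Im(\bar u_kD^\alpha u_k)=-\operatorname{div}\mathbf j_\alpha .
$$
The $j$-th component of $\mathbf j_\alpha$ is the real part of a sum of $\alpha_j$ products $D^\beta u_k\,\overline{D^\gamma u_k}$ with $\beta+\gamma=\alpha-e_j$. By \eqref{bern},
\begin{equation}\label{flux}
|\mathbf j_\alpha|\le C'N_k^{|\alpha|-1}(u_k^*)^2,\qquad\big|\mathbf j_\alpha-(\nabla_\xi\xi^\alpha)(\xi_k)|u_k|^2\big|\le C'h_kN_k^{|\alpha|-2}(u_k^*)^2.
\end{equation}
The coefficients of $a_p$ are real and independent of $x$. Also $|\nabla_x\Lambda|\,hN^{p-2}\le C\eta$, by \eqref{h} and \eqref{adm}. Integrating by parts and using \eqref{young} with $W=\eta(\cdot,\xi_k)^{1/2}e^{\Lambda_k}$, we get
$$
\big|\mathrm I_k-2Q_k[v\cdot\nabla_x\Lambda]\big|\le C\int\eta(x,\xi_k)e^{2\Lambda_k}(u_k^*)^2dx\le CQ_k[\eta].
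$$

\emph{Step 2: the lower order terms.} The term of $\mathrm{II}_k$ with $\alpha=0$ is $O(\|U_k\|^2)$. A term with $|\alpha|\ge1$ equals
$$
\int e^{2\Lambda_k}\big(\nabla_x\Re a_\alpha+2\Re a_\alpha\nabla_x\Lambda_k\big)\cdot\mathbf j_\alpha\,dx+2\int e^{2\Lambda_k}\Im a_\alpha\,\Re(\bar u_kD^\alpha u_k)\,dx .
$$
In the first integral we use \eqref{flux}. In the second we replace $D^\alpha u_k$ by $\xi_k^\alpha u_k$, using \eqref{bern}. At $\xi=\xi_k$, \eqref{coef} and \eqref{adm} give
$$
|\nabla_xa_\alpha|N^{|\alpha|-1}\le C'w_\nu/h,\qquad\big(|\nabla_x\Lambda|+h|\Im a_\alpha|\big)N^{|\alpha|-1}\le C\eta .
$$
Hence, by \eqref{young},
$$
\big|\mathrm{II}_k-2Q_k[b]\big|\le C'Q_k[w_\nu/h]+CQ_k[1+\eta].
$$

\emph{Step 3: commutators with $l\sim k$.} By \eqref{coef} and \eqref{w},
$$
|a_\alpha(t,x)-a_\alpha(t,y)|N_k^{|\alpha|}\le C'|x-y|(1+|x-y|)\,w_\nu(x,\xi_k).
$$
The commutator has kernel $\check\varphi_k(x-y)(a_\alpha(t,y)-a_\alpha(t,x))$. So \eqref{ker} and \eqref{bern} yield
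$$
\big|[\varphi_k(D),a_\alpha]D^\alpha u_l\big|\le C'h_k^{-1}w_\nu(\cdot,\xi_k)\,K_k*K_l*|u_l| .
$$
Apply the Cauchy--Schwarz inequality, then \eqref{young} twice with $W=w_\nu(\cdot,\xi_k)^{1/2}e^{\Lambda_k}$, and finally $|\Lambda_k-\Lambda_l|\le1$. The result is
$$
|\mathrm{III}_{kl}|\le C'\big(Q_k[w_\nu/h]+Q_l[w_\nu/h]\big).
$$

\emph{Step 4: the remaining terms.} If $l\not\sim k$, then $\varphi_k(D)u_l=0$, so Lemma \ref{Ladm}(iv) gives $\sum_k\sum_{l\not\sim k}|\mathrm{III}_{kl}|\le CE$. If $k$ lies in a fixed finite set, then $Q_k[\partial_t\Lambda]$, $\mathrm I_k$, $\mathrm{II}_k$ and the $\mathrm{III}_{kl}$ with $l\sim k$ involve only bounded frequencies and bounded weights. They are therefore $O(E)$.

\smallskip
\emph{Step 5: summation.} The main terms from \eqref{id} and Steps 1--2 add up to $2Q_k[\cL\Lambda+b]$. Each index has boundedly many neighbors. Thus the sum of all the errors is at most
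$$
\sum_kQ_k\big[C_0w_\nu/h+C\eta\big]+CE\le\sum_kQ_k[\cR]+CE,
$$
where $C_0$ is independent of $\ell$ and $\Lambda$, and $C$ has been enlarged on the right. These series converge uniformly in $t$ because $\rho'<\rho$. Integrate \eqref{id} between $s$ and $t$, use the sign condition for all but finitely many $k$, and sum. In both cases of the statement we get
$$
E(t)\le E(s)+C\Big|\int_s^t\big(E+E^{1/2}\|f\|_{[\Lambda]}\big)\,d\tau\Big|.
$$
Gronwall's lemma gives \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S5}

Here $r=\kappa=1/\theta$ and $\nu=1$, and $\|\cdot\|_\rho$ is the norm of $H^0_{\rho;\theta}$. We prove an estimate with negative radius and then argue by duality.

\begin{lemma}\label{Lneg}
There is $L\ge1$ such that, for every sufficiently small $\rho>0$,
$$
\|u(t)\|_{-L\rho}\le C_\rho\Big(\|u(s)\|_{-\rho}+\Big|\int_s^t\|Pu(\tau)\|_{-\rho}\,d\tau\Big|\Big)
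$$
for all $s,t\in[0,T]$, all $m\in\R$ and all $u\in C^1([0,T];H^m)$.
\end{lemma}

\begin{proof}
The assumptions are invariant under time reversal, so let $s\le t$. Cover $[0,T]$ by finitely many directed intervals, and let $J$ be one of them. Lemma \ref{Lw}, with $M=\sup_xF$, gives functions $\lambda_r$ and $\lambda_{r/2}$ on $J$ such that
$$\cL\lambda_r\ge w_r,\qquad\cL\lambda_{r/2}\ge w_{r/2}.$$
They obey Lemma \ref{Lw}(i) with exponents $r$ and $r/2$ respectively. Choose $\delta>0$ and then $K>0$ so that
$$
\delta\big(|\lambda_r|+N|\nabla_\xi\lambda_r|\big)\le\tfrac12N^r,\qquad\frac{5C_0}{\varepsilon_0}\,y^{1-\frac1{p-1}}\le\frac\delta3\,y^{1-\frac r{p-1}}+K\quad\text{for all }y\ge1 .
$$
This is possible since $r<1$. Neither $\delta$ nor $K$ depends on $\rho$.

Given $0<\rho\le\varepsilon_0/5$, define $\ell\ge1$ by $\ell^{-r}=5\rho/\varepsilon_0$. By \eqref{H1} and \eqref{w}, $|b|\le\frac13\rho\delta w_r$ for $x$ outside a ball. On that ball $|b|\le CN^{p-1}$. Hence, for some $A_\rho$,
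$$
|b|\le\tfrac13\rho\delta\,w_r+A_\rho w_{r/2}.
$$
On an interval $I=[t_0,t_1]\subset J$ of length at most $1/K$ put
$$
\Lambda=-\rho\big[(2+K(t-t_0))N^r+\delta\lambda_r\big]-A_\rho\lambda_{r/2}.
$$
For large $|\xi|$ we have $-4\rho N^r\le\Lambda\le-\rho N^r$ and, by \eqref{h}, $|\nabla_\xi\Lambda|\le4\rho N^{r-1}\le\varepsilon_0/h$. Together with Lemma \ref{Lw}(i), this shows that $\Lambda$ is admissible. Moreover
$$
\cL\Lambda+b\le-\rho KN^r-\tfrac23\rho\delta\,w_r,
$$
whereas
$$
C_0\frac{w_1}h\le\frac{5C_0\rho}{\varepsilon_0}N^rZ^{1-\frac1{p-1}}\le\tfrac13\rho\delta\,w_r+\rho KN^r.
$$
From $N^r+|x|\ge N^{r^2/(p-1)}\jx^{1-r/(p-1)}$ and \eqref{w} we get $\eta\le2N^{-r^2/(p-1)}w_r$. Therefore $\cL\Lambda+b\le-\cR$ for large $|\xi|$.

Proposition \ref{PE} and \eqref{equiv} now give the estimate for $s,t\in I$, with $L=4$. The interval $[0,T]$ is a union of $j_0$ such intervals $I$, with $j_0$ independent of $\rho$. Using the estimate successively with $\rho,4\rho,4^2\rho,\dots$ proves the lemma with $L=4^{j_0}$.
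\end{proof}

A solution of $Pu=0$ in $C([0,T];H^m)$ belongs to $C^1([0,T];H^{m-p})$. So Lemma \ref{Lneg} gives \emph{uniqueness in $C([0,T];H^m)$ for every $m$}.

The formal adjoint $P^*=D_t+a_p(t,D)+\sum D^\alpha\circ\bar a_\alpha$ also satisfies the assumptions of Theorem \ref{T1}. Indeed, its coefficient of $D^\beta$ is $\bar a_\beta$ plus a linear combination of derivatives of positive order of the $\bar a_\alpha$ with $|\alpha|\ge|\beta|+1$. By \eqref{H1} and (F1), these derivatives and their gradients are $O(\jx^{-d})$ for every $d<|\beta|/(p-1)$. This is more than \eqref{H1} requires.

Let $\rho>0$ be small, $g\in H^0_{\rho;\theta}$ and $f\in C([0,T];H^0_{\rho;\theta})$. For $\psi\in C^1([0,T];H^\infty)$ with $\psi(T)=0$, Lemma \ref{Lneg} for $P^*$ gives
$$
\Big|\int_0^T(f,\psi)\,dt-i(g,\psi(0))\Big|\le C\Big(\|g\|_\rho+\int_0^T\|f\|_\rho\,dt\Big)\int_0^T\|P^*\psi\|_{-\rho/L}\,dt .
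$$
By the Hahn--Banach theorem there is $u\in L^\infty(0,T;H^0_{\rho/L;\theta})$, of norm at most $C(\|g\|_\rho+\int_0^T\|f\|_\rho\,dt)$, such that for all these $\psi$
$$
\int_0^T(u,P^*\psi)\,dt=\int_0^T(f,\psi)\,dt-i(g,\psi(0)).
$$
This is the weak form of \eqref{CP}. By the equation and (F2), $u$ is continuous with values in $H^{-p}_{\rho/L;\theta}$, and then $C^1$ with values in $H^{-2p}_{\rho/L;\theta}$. Hence $u\in C^1([0,T];H^m_{\tilde\rho;\theta})$ for $\tilde\rho=\rho/(2L)$ and all $m$.

The same argument on $[0,t]$, together with uniqueness, gives \eqref{WP} with $Y=H^0_{\rho;\theta}$ and $Y'=H^m_{\tilde\rho;\theta}$. Every space $H^m_{\rho_0;\theta}$ with $\rho_0>0$ embeds in $H^0_{\rho;\theta}$ for small $\rho$. This proves Theorem \ref{T1}. \qed

\medskip
The proof applies to any initial time and to both time directions, with the same constants. It defines the propagator $S(t,s)$ on $\cH^\infty_\theta$ for all $s,t\in[0,T]$. Uniqueness gives $S(t,\tau)S(\tau,s)=S(t,s)$. Differentiating $S(t,\tau)u(\tau)$ in $\tau$, in a space of smaller radius, gives Duhamel's formula
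\begin{equation}\label{duh}
u(t)=S(t,0)g+i\int_0^tS(t,\tau)f(\tau)\,d\tau .
\end{equation}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S6}

Now $\kappa=q<r$ and $\nu=0$, and we take $\ell=1$. Theorem \ref{T1} applies with $\theta=\theta_0$, so $S(t,s)$ is defined on $\cH^\infty_{\theta_0}$. Fix $0<\varepsilon<\min(1-r,r-q)$ and put $\cE=N^{-\varepsilon}Z$. Since $w_0/h=N^{r-1}Z$ and $\eta\le2N^{q-r}Z$, we have
\begin{equation}\label{RE}
\cR\le\cE\qquad\text{for large }|\xi| .
\end{equation}
By \eqref{ray}, the integrals of $\cE$ along rays are uniformly bounded. By \eqref{H2}, the symbols $b\pm\cE$ satisfy \eqref{class}.

Below, $J$ is directed and $\Phi$ is any function $\rho N^{1/\theta}+m\log N$ with $\theta>\theta_0$. All our weights will satisfy $|\Lambda|+N|\nabla_\xi\Lambda|=o(N^r)$ and the second bound in \eqref{adm}, uniformly over subintervals of $J$. They are thus admissible, and Proposition \ref{PE} can be applied to every solution with data in $\cH^\infty_{\theta_0}$.

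\subsection{The estimate from above}

\begin{proposition}\label{Pup}
For $s\le t$ in $J$ and $g\in\cH^\infty_{\theta_0}$,
$$\|e^{\Phi(D)-B_{s,t}(D)}S(t,s)g\|\le C\|e^{\Phi(D)}g\|,$$
with $C$ independent of $s,t,g$.
\end{proposition}

\begin{proof}
Use Lemma \ref{Lw} on $I=[s,t]$ with $\tilde b=b+\cE$ and $M=\sup_xF$. Then $|M-B_{s,t}|\le C$. For $|\xi|\ge1$ the weight $\Lambda=\Phi-\lambda$ satisfies
$$
\cL\Lambda+b\le-\cE,\qquad\Lambda(s)\le\Phi,\qquad\Lambda(t)\ge\Phi-M.
$$
By \eqref{RE} and Proposition \ref{PE}, $\|S(t,s)g\|_{[\Phi-M]}\le C\|g\|_{[\Phi]}$. The weight $\Phi-M$ is admissible by Lemma \ref{Lw}(iii), so \eqref{equiv} concludes the proof.
\end{proof}

\subsection{The estimate from below}

\begin{proposition}\label{Plow}
Let $X$ be a ray of frequency $\xi^0$, $|\xi^0|\ge1$, with base point $(t_*,x_*)$ on $J$. There is $g\in\cH^\infty_{\theta_0}$, independent of $\Phi$, such that $u=S(\cdot,t_*)g$ satisfies
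$$
\|e^{\Phi(D)}u(t)\|\asymp\exp\Big(\Phi(\xi^0)+\int_{t_*}^tb(\tau,X(\tau),\xi^0)\,d\tau\Big),\qquad t\in J.
$$
The constants are independent of $t$, of $\xi^0$ and of the ray.
\end{proposition}

\begin{proof}
Choose $k$ with $\phi_k(\xi^0)=1$ and set $\hat g(\xi)=h_k^{-n/2}\phi_k(\xi)e^{-ix_*\cdot\xi}$. Then $\sum_l\|g_l\|^2\asymp1$, and $g_l=0$ unless $l\sim k$. By \eqref{ker}, $|g_l(x)|\le Ch_k^{-n/2}K_k(x-x_*)$. For any admissible $\Lambda$, Lemma \ref{Ladm}(ii),(iii) therefore give
$$\|g\|_{[\pm\Lambda(t_*)]}\le Ce^{\pm\Lambda(t_*,x_*,\xi^0)}.$$
The product of these two norms is at least $\sum_l\|g_l\|^2$, by the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{packet}
\|g\|_{[\Lambda(t_*)]}\asymp e^{\Lambda(t_*,x_*,\xi^0)}.
\end{equation}
With $\Lambda=\Phi$ this settles the case $t=t_*$.

Let $t>t_*$. On $I=[t_*,t]$ define $\lambda_\pm$ by \eqref{lambda} with $\tilde b=b\pm\cE$ and $M_\pm=\pm C_1N^q$. Here $C_1$ is so large that $|F|\le C_1N^q$ for both choices of $\tilde b$. Put $\Lambda_\pm=\Phi+M_\pm-\lambda_\pm$. By Lemma \ref{Lw}(ii), for $|\xi|\ge1$,
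$$
\cL\Lambda_++b\le-\cE,\qquad\cL\Lambda_-+b\ge\cE,\qquad\Lambda_-(t)\le\Phi\le\Lambda_+(t).
$$
Apply Proposition \ref{PE} forward with $\Lambda_+$ and backward with $\Lambda_-$. This gives
$$
C^{-1}\|g\|_{[\Lambda_-(t_*)]}\le\|u(t)\|_{[\Lambda_-(t)]}\le\|u(t)\|_{[\Phi]}\le\|u(t)\|_{[\Lambda_+(t)]}\le C\|g\|_{[\Lambda_+(t_*)]}.
$$
By \eqref{base} we have $\omega(\xi^0)\cdot x_*\ge0$, so $\chi(x_*,\xi^0)=1$. The terms $M_\pm$ then cancel at this point, and
$$
\Lambda_\pm(t_*,x_*,\xi^0)=\Phi(\xi^0)+\int_{t_*}^t(b\pm\cE)(\tau,X(\tau),\xi^0)\,d\tau .
$$
The integral of $\cE$ is bounded, so the assertion follows from \eqref{packet} and \eqref{equiv}.

For $t<t_*$ reverse time. This changes the signs of $v$, $\omega$ and $b$. It preserves the assumptions, the base point, the function $g$ and the oriented integral of $b$. We are then in the previous case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
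Let $\Phi$ and $\Phi'$ correspond to $(m,\rho)$ and $(m',\rho')$. Proposition \ref{Pup} bounds the norm by $C\sup_\xi e^{\Phi'-\Phi+B_{s,t}}$. Conversely, the solution in Proposition \ref{Plow} satisfies $u(t)=S(t,s)u(s)$ and
$$
\frac{\|e^{\Phi'(D)}u(t)\|}{\|e^{\Phi(D)}u(s)\|}\ge c\exp\Big(\Phi'(\xi^0)-\Phi(\xi^0)+\int_s^tb(\tau,X(\tau),\xi^0)\,d\tau\Big).
$$
Take the supremum over all rays with $|\xi^0|\ge1$. The remaining frequencies only affect the constant, because $\Phi'-\Phi+B_{s,t}$ is uniformly bounded on $|\xi|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Split $[0,T]$ into $j_0$ directed intervals, and note that
\begin{equation}\label{sub}
B_{s,t}\le B_{s,\tau}+B_{\tau,t},\qquad s\le\tau\le t .
\end{equation}
Together with \eqref{coef} and \eqref{ray} this gives $B\le CN^q$. For $\theta=\theta_0$ both statements in (a) are true, by this bound and Theorem \ref{T1}. So let $\theta>\theta_0$.

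\emph{Sufficiency.} The hypothesis gives $B\le\Psi+C$, where $\Psi=\delta N^{1/\theta}$ with arbitrary $\delta>0$ in (a), $\Psi=m_0\log N$ with some $m_0\ge0$ in (b), and $\Psi=0$ in (c). Using Proposition \ref{Pup} at most $j_0$ times, we get
$$
\|e^{(\Phi-j_0\Psi)(D)}S(t,s)g\|\le C\|e^{\Phi(D)}g\|,\qquad0\le s\le t\le T.
$$
In (a) we choose $\delta=(\rho-\tilde\rho)/j_0$. By \eqref{duh}, the estimate \eqref{WP} holds in the required spaces for data with bounded spectrum. General data are limits of their frequency truncations, and the corresponding solutions converge by \eqref{WP}. Uniqueness was proved in Section \ref{S5}.

\emph{Necessity.} Suppose that \eqref{CP} is well-posed from $Y$ to $Y'$, where these spaces have norms $\|e^{\Phi(D)}\cdot\|$ and $\|e^{\Phi'(D)}\cdot\|$. Let $s<t$ and $g\in\cH^\infty_{\theta_0}$. Let $\zeta$ be smooth and nondecreasing, with $\zeta(\tau)=0$ for $\tau\le s$ and $\zeta(\tau)=1$ for $\tau\ge s+\delta$. The function $\zeta(\tau)S(\tau,s)g$ solves \eqref{CP} with zero initial datum and $f=-i\zeta'S(\cdot,s)g$. Letting $\delta\to0$ in \eqref{WP} gives
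$$\|S(t,s)g\|_{Y'}\le C\|g\|_Y,$$
with $C$ independent of $s$ and $t$. By Theorem \ref{T3} and \eqref{sub},
$$
B\le j_0\max(\Phi-\Phi',0)+C .
$$
This proves necessity in (b) and (c). In (a) it gives $\limsup_{|\xi|\to\infty}N^{-1/\theta}B\le j_0\rho$ for every $\rho>0$, so $B=o(N^{1/\theta})$.
\end{proof}

We end with three applications. Their coefficients extend to bounded holomorphic functions on a strip, so $\theta_0$ can be taken as close to $1$ as we wish.

\begin{remark}[Optimality of Theorem \ref{T1}]\label{Rsharp}
Take any $a_p$ satisfying (A), any $\theta>1$ and any $\alpha$ with $1\le|\alpha|\le p-1$. Let
$$
P=D_t+a_p(t,D_x)+i\jx^{-\frac{|\alpha|-1/\theta}{p-1}}D_x^\alpha .
$$
Then \eqref{H2} holds with $q=1/\theta$. A ray leaving the origin stays in $|x|\le CN^{p-1}$. Hence $B(\xi)\ge c|\xi|^{1/\theta}$ when $\xi$ is a large positive multiple of $(1,\dots,1)$. By Theorem \ref{T2}, the problem is not well-posed in $\cH^\infty_\theta$.
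\end{remark}

\begin{remark}[The exact loss at the threshold]
Let $n=1$, $\frac{p-2}{p-1}<\sigma<1$ and $1/\theta=q=(p-1)(1-\sigma)$. Consider $P=D_t+D_x^p+i\jx^{-\sigma}D_x^{p-1}$. For $\xi>0$,
$$
B_{0,t}(\xi)=\frac1p\int_{|y|\le pt\xi^{p-1}/2}\langle y\rangle^{-\sigma}dy=\frac{(2/p)^\sigma}{1-\sigma}\,t^{1-\sigma}\xi^q+O(1),
$$
and $B_{0,t}(-\xi)\le B_{0,t}(\xi)$. By Theorem \ref{T3}, for $\rho,\rho'\ge0$ the operator $S(t,0)$ is bounded from $H^m_{\rho;\theta}$ to $H^m_{\rho';\theta}$ if and only if
$$
\rho-\rho'\ge\frac{(2/p)^\sigma}{1-\sigma}\,t^{1-\sigma}.
$$
\end{remark}

\begin{remark}[Oscillations raise the threshold]
Let $n=1$, $0<\delta<1-\sigma$ and $\sigma-\delta>\frac{p-2}{p-1}$. Consider $P=D_t+D_x^p+ia(x)D_x^{p-1}$ with $a(x)=\jx^{-\sigma}\cos(\jx^\delta)$. Then \eqref{H2} holds with $q=(p-1)(1-\sigma+\delta)<1$.

The ray integrals of $b$ are $\pm\frac1p\int a$ over intervals of length at most $L=pT|\xi|^{p-1}$. Let $|\xi|$ be large and put $y_0=L^{1/(1-\delta)}$. Such an interval lies in $|x|\le2y_0$ or in $|x|\ge y_0$. In the first case the integral is $O(y_0^{1-\sigma-\delta})$, by an integration by parts. In the second it is $O(Ly_0^{-\sigma})=O(y_0^{1-\sigma-\delta})$. For $\xi>0$ this size is attained, on an interval of length $\asymp L$ where $x\asymp y_0$ and $\cos(\jx^\delta)\ge\frac12$. By Theorem \ref{T2}, the problem is well-posed in $\cH^\infty_\theta$, $\theta>1$, if and only if
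$$
\frac1\theta>(p-1)\Big(1-\frac\sigma{1-\delta}\Big).
$$
This range is strictly larger than the range $1/\theta>(p-1)(1-\sigma)$ given by the size of $a$ alone.
\end{remark}

\end{document}
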